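# Stable and unstable manifolds of hyperbolic trajectories carry ridges of the finite-time Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ridges of finite-time Lyapunov exponent (FTLE) fields are commonly read as stable and unstable manifolds of hyperbolic trajectories. Branicki and Wiggins gave examples in which this reading succeeds, and others, such as linear strain, in which the manifolds exist but the field has no ridges. We prove a general existence theorem. Consider a planar incompressible velocity field with arbitrary time dependence, possibly known only on a finite interval, which is bounded together with two spatial derivatives. The stable manifold of every hyperbolic trajectory then lies inside a ridge of the forward FTLE field, on which stretching exceeds that on the flanks by any prescribed factor. This holds for all integration times outside a set of arbitrarily small density, and for all large integration times in the steady and time-periodic cases. The width of the ridge is exponentially small and of optimal order. No genericity assumption is needed. Boundedness of the velocity can be weakened to subexponential growth of finite particle separations, which is the property that linear strain lacks.

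## 1 Introduction

Transport barriers in unsteady flows are usually located in one of two ways. One may find a hyperbolic trajectory and grow its stable and unstable manifolds as material curves. Alternatively, one may compute the FTLE field and extract its ridges, often called Lagrangian coherent structures (LCS) [6, 12]. Branicki and Wiggins [1] compared the two methods on a collection of model flows. They found close agreement in sufficiently 'well-behaved' flows, and no ridges at all for linear strain and the Arnold cat map. They left the rigorous study of these phenomena open.

Our aim is to show that a large and easily recognised class of planar flows is well-behaved, in the sense that each stable manifold is accompanied by a ridge. We treat forward FTLE fields throughout. Reversing time gives the corresponding statements for backward fields and unstable manifolds.

Section 2 reviews what is known. Section 3 starts from two solvable examples and then states and proves the main results. Section 4 lists what remains open. The Appendices prove the two ingredients: a local description of the FTLE field, and a global obstruction to the even stretching of material lines.

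## 2 Some Background and the Question of Existence

Stable manifolds of hyperbolic trajectories exist for any time dependence, and their finite-time versions are well developed [3, 9]. Rigorous work on FTLE ridges mostly starts from a given ridge. Shadden, Lekien and Marsden [12] studied the flux across it. Haller [7], with amendments in [4, 8], gave conditions under which it marks a hyperbolic LCS. Haller also showed by examples that the FTLE field produces both false positives and false negatives; see the discussion in [10].

The closest result on the *existence* of ridges is due to Guzzo and Lega [5]. They treat a saddle fixed point of an area-preserving map, and relate the growth of tangent vectors near its stable manifold to growth along its unstable manifold. They deduce that the fast Lyapunov indicator, a close relative of the FTLE, falls off at an explicit rate away from the stable manifold. This requires their condition (19), which says that orbits leaving along the unstable manifold stretch at an exponentially smaller rate than the saddle. They note that the condition is impractical to verify and can fail, and they modify the indicator for that reason.

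The difficulty is global. Particles near the stable manifold leave along the unstable manifold, and they may then be stretched as fast as the hyperbolic trajectory, or faster. Local analysis cannot exclude an FTLE field that is flat, or that keeps rising away from the manifold. We exclude both possibilities, without modifying the FTLE or comparing stretching rates. There are two steps.

1. Near the stable manifold, the logarithm of the stretching is, up to a bounded error, a function of one transverse coordinate (Appendix A). This is a non-autonomous version of the representation in [5]. Related asymptotics appear in [14], and our proof uses Shilnikov's boundary value problem [13].
2. For most integration times, this function has a large descent on each side of the manifold (Appendix B). Otherwise a material arc would be stretched evenly at many times, and the area of a thin neighbourhood of it would grow exponentially.

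The second step is the new one. It draws on the classical fact that area preservation forbids trapping regions, on Pliss's selection of times [11], and on a length-versus-area argument similar to that of Brin, Burago and Ivanov [2].

## 3 Results

Let $I=[0,T_*]$ or $I=[0,\infty)$. Let $v:\mathbb R^2\times I\to\mathbb R^2$ be continuous together with its first two spatial derivatives, and let $\phi_s^t$ be its flow. The forward FTLE field is
$$\lambda_T(x)=\frac1T\ln\|D\phi_0^T(x)\| .$$

### 3.1 Two solvable configurations

**Linear strain.** For $v=(x_1,-x_2)$ we have $\lambda_T\equiv1$, so there is no ridge. The cat map, lifted to the plane, is also the time-one map of a linear strain. In both examples finite separations grow exponentially for ever.

**A stable manifold in a trough.** Take the streamfunction $(x_1+x_1^3)x_2$, cut off smoothly outside the disc of radius 2 (compare the examples in [7]). On the invariant line $x_2=0$ we have $\dot x_1=x_1+x_1^3$, so $x_1/\sqrt{1+x_1^2}$ is proportional to $e^t$. For $|a|\le e^{-T}/\sqrt2$ the trajectory from $(a,0)$ stays in the unit disc up to time $T$, and
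$$\lambda_T(a,0)=1+\frac3T\int_0^Tx_1(t)^2\,dt .$$
This increases strictly with $|a|$. On this cross-section the stable manifold is a local minimum of $\lambda_T$ for every $T$.

A general theorem must therefore exclude the first example. It must also allow the crest of the ridge to be displaced from the manifold by a distance comparable to the inverse of the stretching.

### 3.2 Aperiodically time-dependent flows

We make three assumptions, with constants $M,K\ge1\ge\alpha>0$.

**(H1)** $\nabla\cdot v=0$, $\|Dv\|\le M$ and $\|D^2v\|\le M$.

**(H2)** There is a nondecreasing function $R\ge1$ with $t^{-1}\ln R(t)\to0$ as $t\to\infty$, such that $|\phi_s^t(x)-\phi_s^t(y)|\le R(|t-s|)$ whenever $|x-y|\le1$.

**(H3)** The trajectory $\gamma$ is hyperbolic on $I$ in the sense of an exponential dichotomy, as in [1]. That is, with $U(t,s)=D\phi_s^t(\gamma(s))$, there are rank-one projections $P(t)$ such that $U(t,s)P(s)=P(t)U(t,s)$ and, for $s\le t$,
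$$\|U(t,s)P(s)\|\le Ke^{-\alpha(t-s)},\qquad \|U(s,t)(\mathrm{Id}-P(t))\|\le Ke^{-\alpha(t-s)} .$$

If $|v|\le V$, then (H2) holds with $R(t)=1+2Vt$. This covers spatially periodic flows with bounded velocity. It also covers flows in smooth closed basins, after extending the streamfunction with compact support. Bounded perturbations of a uniform shear satisfy (H2) with a quadratic $R$.

Let $e_s(t)$ and $e_u(t)$ be continuous unit vectors spanning the range and kernel of $P(t)$. The stretching along $\gamma$ is $\sigma(t)=|U(t,0)e_u(0)|$. From (H3) and the variational equations,
$$K^{-1}e^{\alpha(t-s)}\le\frac{\sigma(t)}{\sigma(s)}\le e^{M(t-s)}\quad(s\le t),\tag{1}$$
$$\|D\phi_s^t\|\le e^{M|t-s|},\qquad\|D^2\phi_s^t\|\le e^{2M|t-s|}.\tag{2}$$

Write initial points as $X(a,\eta)=\gamma(0)+a\,e_u(0)+\eta\,e_s(0)$. Lemma A.1 fixes radii $0<r<\rho\le1$ which depend only on $M,K,\alpha$. The letters $C$ and $C_1$ denote constants with the same dependence. The local stable set is
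$$\mathcal W^s=\big\{x=X(a,\eta):\ |\eta|\le r,\ \ |\phi_0^t(x)-\gamma(t)|\le\rho e^{-\alpha t/2}\text{ for all }t\in I\big\}.$$
For $I=[0,\infty)$ this is the usual local stable manifold. For finite $I$ it is a thin set containing the usual numerical choice, namely the local curve obtained by advecting backwards a segment seeded along $e_s(T_*)$.

**Definition 3.1 (Ridge).** The field $\lambda_T$ has a *ridge along $\mathcal W^s$ with relief $h>0$* if there are $C^1$ functions $f_-<f_0<f_+$ on $[-r,r]$ whose graphs $\Sigma_j=\{X(f_j(\eta),\eta)\}$ satisfy:

- (i) $\mathcal W^s$ lies strictly between the *flanks* $\Sigma_-$ and $\Sigma_+$;
- (ii) $\displaystyle\min_{\Sigma_0}\lambda_T\ \ge\ \max_{\Sigma_-\cup\Sigma_+}\lambda_T+\frac hT$.

We call $\Sigma_0$ the *crest* and $\max(f_+-f_-)$ the *width*.

Thus the stretching at every point of the crest is at least $e^h$ times that at any point of the flanks. Along every path across the strip, $\lambda_T$ has an interior maximum. Thresholding the field at an intermediate level, which is how ridges are displayed in [1], leaves a connected band that runs the whole length of the strip and avoids both flanks. We impose no condition on the Hessian. For a saddle near which $v$ is linear, $\lambda_T$ is exactly constant on an open strip around the local stable manifold.

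**Theorem 3.2.** *Assume (H1)–(H3), and let $h,\varepsilon>0$. There are constants $S$ and $L$, depending only on $h,\varepsilon,M,K,\alpha$ and $R$, and a set $E\subset I$, with the following properties.*

- *(a) $|E\cap J|\le\varepsilon|J|$ for every interval $J$ of length at least $L$.*
- *(b) For every $T\in I\setminus E$, the field $\lambda_T$ has a ridge along $\mathcal W^s$ with relief $h$ and width at most $S/\sigma(T)\le SKe^{-\alpha T}$.*
- *(c) At every point of the crest, $\lambda_T$ is within $C/T$ of its maximum between the flanks.*

The constants do not depend on the length of $I$, and nothing is assumed about the flow outside $I$.

We first describe the local input. Fix $T'\le T$. Lemma A.1 labels the trajectories that stay near $\gamma$ until time $T'$ by their initial stable coordinate $\eta$ and their unstable coordinate $\xi$ at time $T'$. Their initial points are $X(a_{T'}(\xi,\eta),\eta)$, with $\frac14\le\sigma(T')\,\partial_\xi a_{T'}\le4$. Let $H_{T',T}(\xi)$ be the logarithmic stretching, between times $T'$ and $T$, of the material line $\eta=0$ at the label $\xi$. Proposition A.2 states that
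$$\big|T\lambda_T\big(X(a_{T'}(\xi,\eta),\eta)\big)-\ln\sigma(T')-H_{T',T}(\xi)\big|\le C_1\tag{3}$$
for $|\xi|,|\eta|\le r$, provided that $T-T'\le\tau$ and $T'\ge T_0(\tau)$. Here $C_1$ does not depend on $\tau$. We enlarge $T_0(\tau)$ so that
$$K\rho e^{-\alpha T_0(\tau)/2}<re^{-M\tau}/16 .$$

**Proposition 3.3.** *Let $T'\ge T_0(\tau)$ and $0\le T-T'\le\tau$. Suppose that there are $\xi_-,\xi_+$ with*
$$\frac{re^{-M\tau}}{16}\le\pm\xi_\pm\le r,\qquad\max_{[\xi_-,\xi_+]}H_{T',T}\ \ge\ H_{T',T}(\xi_\pm)+h+2C_1 .\tag{4}$$
*Then conclusions (b) and (c) hold for this $T$, with $S=8re^{M\tau}$.*

*Proof.* Let $\xi_0$ maximise $H_{T',T}$ on $[\xi_-,\xi_+]$, and put $f_j=a_{T'}(\xi_j,\cdot)$. Property (ii) and conclusion (c) follow from (3). Points of $\mathcal W^s$ have labels $|\xi|\le K\rho e^{-\alpha T'/2}$, which gives (i). The width is at most $8r/\sigma(T')\le8re^{M\tau}/\sigma(T)$. ∎

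*Proof of Theorem 3.2.* The logarithmic stretching of the material line $\eta=0$ is
$$g_t(a)=\ln|D\phi_0^t(X(a,0))\,e_u(0)| .$$
Put $h'=h+2C_1+2M+2$. Apply Proposition B.3 with $h'$ and $\varepsilon/8$, once for $e_u$ and once for $-e_u$. This gives $S_0$ and $L_0$ such that, among any $L_0$ consecutive integers, at most $\varepsilon L_0/4$ integers $n\in I$ lack the following property: there are $a_-<0<a_+$ with
$$|a_\pm|\le S_0/\sigma(n),\qquad\max_{[a_-,a_+]}g_n\ge g_n(a_\pm)+h' .\tag{5}$$

Choose $\tau\ge1$ with $e^{\alpha(\tau-1)}\ge4KS_0/r$. Let $E$ be the union of the sets $[n,n+1)\cap I$ for which (5) fails or $n<T_0(\tau)+\tau$. For any interval $J$,
$$|E\cap J|\le\tfrac\varepsilon4(|J|+2+L_0)+T_0(\tau)+\tau+1,$$
which gives (a) for a suitable $L$.

Let $T\in I\setminus E$, $n=\lfloor T\rfloor$ and $T'=n+1-\tau$. By (1), $|a_\pm|\le r/(4\sigma(T'))$. Hence $a_\pm=a_{T'}(\xi_\pm,0)$ with $0<\pm\xi_\pm\le r$.

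Lemma A.1(b,c), applied with $n$ in place of $T'$, gives
$$|g_n(a)-\ln\sigma(n)|\le\ln2\qquad\text{for }|a|\le r/(4\sigma(n)).\tag{6}$$
The descents supplied by Proposition B.3 have size $h'>2\ln2$ and take place between $0$ and $a_\pm$. So $|a_\pm|>r/(4\sigma(n))$, and
$$|\xi_\pm|\ge\sigma(T')|a_\pm|/4\ge re^{-M\tau}/16 .$$
Finally, by Lemma A.1(b) and (2),
$$\big|g_n(a_{T'}(\xi,0))-\ln\sigma(T')-H_{T',T}(\xi)\big|\le\ln2+M .$$
Thus (5) implies (4), and Proposition 3.3 applies. ∎

**Corollary 3.4.** *Assume (H1)–(H3) with $I=[0,\infty)$, and let $w(T)\to\infty$ arbitrarily slowly. For $T$ outside a set of density zero, $\lambda_T$ has a ridge along $\mathcal W^s$ of width at most $w(T)/\sigma(T)$, with relief $h(T)\to\infty$.*

*Proof.* Let $S_k,L_k,E_k$ correspond to $h=k$ and $\varepsilon=1/k$. Choose $T_k\ge\max(L_k,kT_{k-1})$ so that $w\ge S_k$ on $[T_k,\infty)$. Use $E_k$ as the exceptional set on $[T_k,T_{k+1})$. For $T$ in this interval, the exceptional times in $[0,T]$ have measure at most $T_{k-1}+T/(k-1)+T/k\le3T/(k-1)$. ∎

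### 3.3 Steady and time-periodic flows

**Theorem 3.5.** *Let $v$ be steady or time-periodic and satisfy (H1) and (H2). Let $\gamma$ be a saddle point, or the trajectory of a saddle periodic point of the period map, with its Floquet projections $P(t)$. For every $h>0$ there is $S$ such that conclusions (b) and (c) of Theorem 3.2 hold for all sufficiently large $T$.*

*Proof.* After doubling the period if necessary, $v,\gamma,e_u,e_s$ have a common period $\Pi$. Run the proof of Theorem 3.2 with $\varepsilon=\frac12$ and with $h+2+2M\Pi$ in place of $h$. Choose $T\notin E$ so large that $T'\ge T_0(\tau+\Pi)$. By the last assertion of Proposition A.2 and by (2),
$$|H_{T'+n\Pi,\;T+n\Pi+s}-H_{T',T}|\le1+M\Pi$$
for all integers $n\ge0$ and all $s\in[0,\Pi]$. So Proposition 3.3, with $\tau+\Pi$ and the same $\xi_\pm$, applies at every later integration time. ∎

As an illustration, consider the map
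$$(x_1,x_2)\mapsto\big(x_1+x_2,\ x_2+f(x_1+x_2)\big),\qquad f(x)=\frac{\sin x}{(2+\cos x)^2}.$$
Guzzo and Lega [5] give it as an example where their condition fails at the origin. It is a composition of two shears, and so it is the period map of a flow satisfying (H1) and (H2) with quadratic $R$. Theorem 3.5 shows that its stable manifold nevertheless carries ridges of arbitrarily large relief.

### 3.4 The width of the ridge

The order $1/\sigma(T)$ cannot be improved in any flow.

**Proposition 3.6.** *Assume (H1) and (H3). Let $h\ge2C_1+1$, and let $T$ be large enough in terms of $h,M,K,\alpha$. Every ridge along $\mathcal W^s$ with relief $h$ satisfies*
$$f_+(\eta)-f_-(\eta)\ \ge\ \frac{e^{\alpha h/(2M)}}{C\,\sigma(T)}\qquad\text{for all }|\eta|\le r .$$

*Proof.* Put $\tau=(h-2C_1-1)/(2M)$ and $T'=T-\tau$. Each cross-section $\eta=\text{const}$ contains a point of $\mathcal W^s$ (see the remark after Lemma A.1), and its label satisfies $|\xi|\le r/2$. If the cross-section had length at most $r/(8\sigma(T'))$, all its points would have labels $|\xi|\le r$. Since $|H_{T',T}|\le M\tau$, estimate (3) would bound the oscillation of $T\lambda_T$ on it by $2M\tau+2C_1<h$. This contradicts (ii). The claim follows from $1/\sigma(T')\ge e^{\alpha\tau}/(K\sigma(T))$. ∎

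### 3.5 Flow transitions

The three curves of a ridge can be advected with the fluid, and they keep their property (ii) with reduced relief. This remains so if $\gamma$ gains or loses hyperbolicity at the ends of $I$.

**Proposition 3.7.** *Suppose that $\lambda_T$ has a ridge with relief $h$, and that $v$ is defined, with $\|Dv\|\le M$, on a time interval containing $I$. Let $s<t$ lie in that interval, with $|s|+|t-T|\le h/(4M)$. Then $\ln\|D\phi_s^t\|$ is larger by at least $h/2$ at every point of $\phi_0^s(\Sigma_0)$ than at any point of $\phi_0^s(\Sigma_\pm)$.*

*Proof.* Write $\phi_s^t=\phi_T^t\circ\phi_0^T\circ\phi_s^0$. By (2), the outer factors change the logarithm of the norm of the derivative by at most $h/4$. ∎

For all these observation windows the ridge stays inside one material strip, and no fluid crosses its flanks. For $s<0$ the ridge is already present before $\gamma$ is assumed to be hyperbolic. This is a 'premonition' in the terminology of [1], and time reversal gives a 'ghost'.

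## 4 Conclusions

In planar incompressible flows with bounded derivatives, the FTLE field can persistently lack a ridge along a stable manifold only if (H2) fails. Linear strain and the cat map both fail it. In every flow that satisfies it, ridges of any prescribed relief enclose the manifold for most integration times, within a distance of optimal order.

The results have three limitations. First, the constants $S$ and $L$ come from an argument by contradiction and are not explicit. Second, we do not know whether arbitrarily late exceptional times really occur in aperiodic flows. Third, we do not claim that the ridge is higher than other ridges nearby, or that every ridge marks a manifold. The latter is false in general [7].

## Appendix A. Some local estimates

This appendix uses only (H1) and (H3). Write $x=\gamma(t)+\xi e_u(t)+\eta e_s(t)$, so that $|\xi|,|\eta|\le K|x-\gamma(t)|$. Fix $T'\in I$. A trajectory $x(t)$ is *confined* if $|x(t)-\gamma(t)|\le\rho$ on $[0,T']$. Its *labels* are its coordinate $\xi$ at time $T'$ and its coordinate $\eta$ at time $0$. We write $p\wedge q=\det(p,q)$.

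**Lemma A.1.** *If $\rho$ is small enough in terms of $M,K,\alpha$, and $r=\rho/(4K)$, the following hold for every $T'\in I$.*

*(a) For $|\xi|,|\eta|\le r$ there is a unique confined trajectory with these labels. Any two confined trajectories satisfy*
$$|x(t)-\tilde x(t)|\le2K\big(|\eta-\tilde\eta|e^{-\alpha t/2}+|\xi-\tilde\xi|e^{-\alpha(T'-t)/2}\big).\tag{7}$$

*(b) Along a confined trajectory, $p(t)=D\phi_0^t(x(0))e_u(0)$ satisfies $\frac12\le|p(t)|/\sigma(t)\le2$ on $[0,T']$.*

*(c) The trajectory in (a) starts at $X(a_{T'}(\xi,\eta),\eta)$, where $a_{T'}$ is $C^1$, $a_{T'}(0,0)=0$ and $\frac14\le\sigma(T')\,\partial_\xi a_{T'}\le4$.*

*Proof.* (a) The difference $z=x-\gamma$ solves $\dot z=Dv(\gamma,t)z+\mathcal N(z,t)$. Here $\mathcal N(0,t)=0$, and $\mathcal N$ has Lipschitz constant $M\rho$ on $|z|\le\rho$. Prescribing the labels is equivalent to
$$\begin{aligned}z(t)={}&U(t,0)\,\eta e_s(0)+U(t,T')\,\xi e_u(T')+\int_0^tU(t,s)P(s)\mathcal N(z(s),s)\,ds\\&-\int_t^{T'}U(t,s)(\mathrm{Id}-P(s))\mathcal N(z(s),s)\,ds .\end{aligned}$$
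Both kernels are bounded by $Ke^{-\alpha|t-s|}$. If $\rho\le\alpha/(8KM)$, the right-hand side is a contraction of the ball of radius $\rho$ in the supremum norm. This gives existence and uniqueness.

Let $b(t)$ be the bracket in (7). Since $b(s)\le e^{\alpha|t-s|/2}b(t)$, the integral terms have Lipschitz constant at most $4KM\rho/\alpha\le\frac12$ in the norm $\sup|z|/b$. This gives (7). In particular, $\int_0^{T'}|x-\gamma|\,dt\le C\rho$ for every confined trajectory.

(b) Let $p,\tilde p$ be any nonzero solutions of the variational equations $\dot p=Ap$ and $\dot{\tilde p}=\tilde A\tilde p$ along two trajectories $x,\tilde x$. Let $\omega=|p\wedge\tilde p|/(|p||\tilde p|)$. Suppose that both solutions satisfy
$$|p(s)|\le4Ke^{-\alpha(t-s)}|p(t)|\qquad(s\le t).\tag{8}$$
Since $A$ is traceless, $\frac d{dt}(p\wedge\tilde p)=p\wedge(\tilde A-A)\tilde p$. Therefore
$$\omega(t)\le16K^2\Big(e^{-2\alpha t}\omega(0)+M\int_0^te^{-2\alpha(t-s)}|x(s)-\tilde x(s)|\,ds\Big).\tag{9}$$

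Now take $\tilde x=\gamma$ and $p(0)=\tilde p(0)=e_u(0)$. On any initial interval on which (b) holds, (8) holds by (1). So (9) gives $\omega\le C\rho$ and $\int\omega\,dt\le C\rho$ there. From $\frac d{dt}\ln|p|=\langle p,Ap\rangle/|p|^2$ we get
$$\Big|\frac d{dt}\ln\frac{|p|}{\sigma}\Big|\le M|x-\gamma|+2M\omega .$$
Hence $|\ln(|p|/\sigma)|\le C\rho<\ln2$ for small $\rho$. By continuity, (b) holds on all of $[0,T']$.

(c) The derivative of the label $\xi$ with respect to $a$ is the $e_u$-component of $p(T')$. The bound on $\omega$ and continuity in $t$ give $\big|p/|p|-e_u\big|\le C\rho$. For small $\rho$ the derivative therefore lies between $\sigma(T')/4$ and $4\sigma(T')$. The function $a_{T'}$ is continuous by (7), so the implicit function theorem gives (c). ∎

**Remark.** By (7), the trajectory with labels $(0,\eta)$, $|\eta|\le r$, stays within $\rho e^{-\alpha t/2}$ of $\gamma$ on $[0,T']$. Taking $T'=T_*$, or a limit as $T'\to\infty$, shows that $\mathcal W^s$ meets every line $\eta=\text{const}$ with $|\eta|\le r$.

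For $T\ge T'$ define $H_{T',T}(\xi)=\ln\big(|p(T)|/|p(T')|\big)$, with $p$ as in (b), along the trajectory with labels $(\xi,0)$.

**Proposition A.2.** *There is a constant $C_1$, and for each $\tau\ge0$ there is $T_0(\tau)$ depending only on $\tau,M,K,\alpha$, such that (3) holds whenever $T'\ge T_0(\tau)$ and $0\le T-T'\le\tau$. If $v,\gamma,e_u,e_s$ have period $\Pi$, then also $|H_{T'+n\Pi,\,T+n\Pi}-H_{T',T}|\le1$ for all integers $n\ge0$.*

*Proof.* Take two confined trajectories with the same label $\xi$, carrying vectors that satisfy (8) on $[0,T']$. By (7) and (9), their positions at time $T'$, and the lines spanned by their vectors, differ by at most $Ce^{-\alpha T'/2}$. By (2), the function $\ln|D\phi_{T'}^T(x)\theta|$ of the point $x$ and the unit vector $\theta$ has Lipschitz constant $e^{3M\tau}$ in each argument. It is even in $\theta$. So the two values of $\ln(|p(T)|/|p(T')|)$ differ by at most $1$ once $T'$ is large in terms of $\tau$.

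In the periodic case, apply this to the trajectory defining $H_{T',T}(\xi)$ and to the trajectory defining $H_{T'+n\Pi,T+n\Pi}(\xi)$, shifted back in time by $n\Pi$. This proves the last assertion.

In general, apply it to the labels $(\xi,\eta)$ and $(\xi,0)$. With Lemma A.1(b) we obtain, along the first trajectory,
$$\big|\ln|p(T)|-\ln\sigma(T')-H_{T',T}(\xi)\big|\le1+\ln2 .$$

It remains to compare $|p(T)|$ with $\|D\phi_0^T\|$. For $T'$ large in terms of $\tau$, Lemma A.1(b), (1) and (2) give $|p(t)|\ge e^{\alpha t/2}/(2K)$ on $[0,T]$. Let $q$ solve the same variational equation with $q(0)=p(0)^\perp$. Since $p\wedge q=1$, we can write $q=\kappa p+p^\perp/|p|^2$, where $\kappa=\langle p,q\rangle/|p|^2$. Then $\kappa(0)=0$ and
$$|\dot\kappa|=\frac{|\langle p,(A+A^{\mathsf T})p^\perp\rangle|}{|p|^4}\le\frac{2M}{|p|^2}.$$
So $|\kappa|\le C$ and $|q|\le C|p|$. Hence $|p(T)|\le\|D\phi_0^T\|\le C|p(T)|$, which proves (3). ∎

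## Appendix B. On the uneven stretching of material lines

Let $N_\delta(\Gamma)$ denote the closed $\delta$-neighbourhood of a set $\Gamma$, and $|N_\delta(\Gamma)|$ its area. The first lemma says that a curve which is stretched everywhere attracts nearby fluid. It needs no bound on curvature.

**Lemma B.1.** *Let $F$ be an area-preserving $C^2$ diffeomorphism of the plane with $\|DF\|\le Q$ and $\|D^2F\|\le Q^2$. Let $c:[-1,1]\to\mathbb R^2$ be a unit-speed $C^1$ curve with $|(F\circ c)'|\ge\mu\ge1/Q$. If $|x-c(0)|\le\delta\le Q^{-5}/4$, then $F(x)$ lies within $10\delta/\mu$ of $F(c[-1,1])$.*

*Proof.* Let $\Lambda\ge1$ and $1/\Lambda$ be the singular values of $DF(c(0))$, so that $\mu\le\Lambda\le Q$. Write $F=(F_1,F_2)$ in coordinates centred at $F(c(0))$ and directed along the left singular vectors. On the disc of radius $Q^{-3}$ about $c(0)$ we have $\|DF-DF(c(0))\|\le1/\Lambda$. Hence $\|DF\|\le2\Lambda$ and $|\nabla F_2|\le2/\Lambda$ there.

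If $\Lambda\mu\le4$, then $|F(x)|\le2\Lambda\delta\le8\delta/\mu$.

If $\Lambda\mu>4$, then for $|l|\le Q^{-3}$ we have $|(F_2\circ c)'(l)|<\mu/2$, and so $|(F_1\circ c)'(l)|\ge\mu/2$. Since $|F_1(x)|\le2\Lambda\delta$, there is $l$ with $|l|\le4\Lambda\delta/\mu\le Q^{-3}$ and $F_1(c(l))=F_1(x)$. Then
$$|F(x)-F(c(l))|\le\frac2\Lambda\Big(\delta+\frac{4\Lambda\delta}\mu\Big)\le\frac{10\delta}\mu.\qquad∎$$

The second lemma says that a long curve packed into a small region, with nearby strands almost parallel, must leave holes.

**Lemma B.2.** *Let $\Gamma$ be a compact embedded $C^1$ arc, and let $0<\delta\le1\le R_0$. Suppose that*

- *(i) the tangent lines at any two points of $\Gamma$ at distance at most $3\delta$ make an angle of at most $1/4$;*
- *(ii) every point of $\Gamma$ lies on a subarc of diameter at most $R_0$ and length at least $81R_0^2/\delta$.*

*Then*
$$|N_\delta(\Gamma)|\ge\Big(1+\frac{\delta^2}{400R_0^2}\Big)|N_{\delta/2}(\Gamma)| .$$

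*Proof.* Let $y\in\Gamma$, and let $B$ be the closed disc of radius $R_0$ about $y$. We claim that $B$ contains a point at distance at least $\delta$ from $\Gamma$.

Suppose not. Cover $B$ by finitely many open discs of radius $\delta$ centred at points $z_j\in\Gamma$, and take a subordinate partition of unity $\chi_j$. Put $Z=\sum_j\chi_je^{2\mathrm i\theta_j}$, where $\theta_j$ is the angle of the tangent line at $z_j$. By (i), the terms contributing at any point lie in a sector of half-angle $1/2$. So $Z$ has no zero on $B$, and it has a continuous square root $V$, which we regard as a vector field. Again by (i), the line spanned by $V(x)$ is within angle $1/4$ of the tangent line at every $z\in\Gamma$ with $|x-z|\le2\delta$.

Let $c$ parametrise by arclength the subarc through $y$ given by (ii). It lies in $B$. By continuity we can choose the sign of $V$ so that $V(c(l))$ is within angle $1/4$ of $c'(l)$ for all $l$. Put $y_k=c(k\delta)$. By connectedness, $V$ is within angle $1/4$ of $c'(k\delta)$ at all points of $B$ within $2\delta$ of $y_k$. By (i),
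$$|y_{k+1}-y_k-\delta c'(k\delta)|\le\delta/4 .$$

There are more than $81R_0^2/\delta^2$ points $y_k$. Comparing the areas of discs of radius $\delta/8$ about them, we find $j<k$ with $|y_j-y_k|\le\delta/4$. Consider the closed polygon $y_j,y_{j+1},\dots,y_{k-1},y_j$, which lies in $B$. The edge leaving $y_i$ differs from $\delta c'(i\delta)$ by at most $\delta/2$. So each edge makes an angle of at most $\pi/6+1/4<\pi/2$ with $V$ at all of its points.

In particular the polygon never reverses direction. Following it until it first meets itself gives a simple closed polygon with the same acute-angle property. The total rotation of $V$ along this polygon equals the sum of its exterior angles, which is $\pm2\pi$. This is impossible, since $V$ has no zero on the disc $B$. The claim follows.

By continuity, $B$ contains a point at distance exactly $3\delta/4$ from $\Gamma$. The open disc of radius $\delta/4$ about this point lies in $N_\delta(\Gamma)\setminus N_{\delta/2}(\Gamma)$. Let $y$ range over a maximal $4R_0$-separated subset of $\Gamma$, with $n$ elements. The corresponding small discs are disjoint, with total area $n\pi\delta^2/16$. By maximality, $|N_{\delta/2}(\Gamma)|\le25n\pi R_0^2$. The lemma follows. ∎

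Let $c_t(a)=\phi_0^t(X(a,0))$, so that $g_t=\ln|c_t'|$. Call an integer $n\in I$ *$(h,S)$-bad* if $g_n$ has no descent of size $h$ on $[0,S/\sigma(n)]$, that is, if
$$g_n(a')>g_n(a)-h\qquad\text{whenever }0\le a\le a'\le S/\sigma(n).$$

**Proposition B.3.** *Assume (H1)–(H3). For all $h,\varepsilon>0$ there are $S_0$ and $L_0$, depending only on $h,\varepsilon,M,K,\alpha,R$, such that any $L_0$ consecutive integers include at most $\varepsilon L_0$ that are $(h,S_0)$-bad.*

*Proof.* Let $n(\ell,S)$ be the largest number of $(h,S)$-bad integers among $\ell$ consecutive ones. The maximum is taken over all flows, trajectories and choices of $e_u$ satisfying (H1)–(H3) with the given data. This integer is nonincreasing in $S$, so it equals its minimum $n(\ell)$ for all large $S$. The sequence $n(\ell)$ is subadditive. By Fekete's lemma,
$$\nu=\lim_{\ell\to\infty}n(\ell)/\ell=\inf_\ell n(\ell)/\ell .$$
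It suffices to prove that $\nu=0$. Suppose that $\nu>0$.

**Step 1: evenly spread bad times.** Put $\vartheta=\alpha/(48M)$. Fix an integer $G\ge8(h+4)/\alpha$ with $n(G)\le\nu G/(1-\vartheta)$. Let $m$ be a large integer. All constants below are independent of $m$, although the flow may depend on it.

Choose $S\ge e^{MmG}$ with $n(G,S)=n(G)$. Choose a flow having at least $\nu mG$ bad times among $mG$ consecutive integers. Divide these integers into $m$ blocks of length $G$. Each block contains at most $n(G)$ bad times, so at least $(1-\vartheta)m$ blocks contain one. Select one bad time from each such block:
$$t_0<t_1<\dots<t_N,\qquad(1-\vartheta)m\le N+1\le m .$$
Then $(i-1)G\le t_i-t_0\le mG$.

Put $\Delta_i=t_{i+1}-t_i$. Call step $i$ *short* if it joins adjacent blocks, in which case $\Delta_i\le2G$, and *long* otherwise. A step that skips $j\ge1$ empty blocks lasts at most $3jG$. So the long steps have total duration at most $3\vartheta mG$.

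**Step 2: an evenly stretched arc.** Let $J^*=[0,r/(4\sigma(t_0))]$. By (1) and the choice of $S$, we have $J^*\subset[0,S/\sigma(t_i)]$ for every $i$. The functions $\bar g_i(a)=\max_{[0,a]}g_{t_i}$ are nondecreasing. Since $t_i$ is bad,
$$\ln\sigma(t_i)-h\le\bar g_i-h\le g_{t_i}\le\bar g_i\qquad\text{on }J^*.$$

By (6), which holds at every time, and by (2), each $\bar g_i$ increases by at most $4MmG$ on $J^*$. Their sum therefore increases by at most $4MGm^2\le m^3$. Divide $J^*$ into $m^3$ equal intervals. On one of them, $J$, every $\bar g_i$ increases by at most $1$. With $b_i=\min_Jg_{t_i}$ we obtain
$$b_i\le g_{t_i}\le b_i+h+1\quad\text{on }J.\tag{10}$$
Also $b_i\ge\ln\sigma(t_i)-h$ and $b_0\le\ln(2\sigma(t_0))$. By (1),
$$b_N-b_0\ge\alpha G(N-1)-h-\ln(2K),\qquad|J|\,e^{b_i}\ge\frac{re^{-h}}{4Km^3}\,e^{\alpha G(i-1)}.\tag{11}$$

**Step 3: times after which the arc keeps growing.** Let $\mu_i=\min_J\exp(g_{t_{i+1}}-g_{t_i})$ be the least stretching of the arc in step $i$. Then $|\ln\mu_i|\le M\Delta_i$, and (10) gives $\ln\mu_i\ge b_{i+1}-b_i-h-1$. Define
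$$y_i=\begin{cases}\ln(\mu_i/20)&\text{for short steps},\\-M\Delta_i-\ln20&\text{for long steps},\end{cases}\qquad Y_j=\sum_{i<j}y_i .$$
In both cases $y_i\le\ln(\mu_i/20)$ and $y_i\le2MG$. For long steps $y_i\ge\ln(\mu_i/20)-2M\Delta_i$. Using (11) and $\ln20<3$, we get, for large $m$,
$$\begin{aligned}Y_N&\ge b_N-b_0-(h+4)m-6M\vartheta mG\\&\ge\alpha Gm\big(1-\vartheta-\tfrac18-\tfrac18\big)-O(1)\ \ge\ \tfrac12\alpha Gm .\end{aligned}$$

Put $Y_i^*=\min_{i\le j\le N}Y_j$, and call $i$ a *Pliss index* if $Y_i^*=Y_i$. The sequence $Y_i^*$ is nondecreasing, with $Y_0^*\le0$ and $Y_N^*=Y_N$. It increases from $i$ to $i+1$ only if $i$ is a Pliss index, and then by at most $y_i\le2MG$. So there are at least $\beta m$ Pliss indices, where $\beta=\alpha/(4M)$. If $i$ is one of them and $j>i$, then $Y_j\ge Y_i$, and hence
$$\exp(g_{t_j}-g_{t_i})\ge20^{\,j-i}\quad\text{on }J.\tag{12}$$

**Step 4: trapping.** Put
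$$G'=4G/\beta,\qquad Q=e^{MG'},\qquad\delta=Q^{-5}/4,\qquad\delta_i=\delta\,e^{Y_i^*-Y_i}.$$
Then $\delta_i\le\delta$, with equality at Pliss indices, and $\delta_{i+1}\ge e^{-y_i}\delta_i$.

Let $i_0=\lceil\sqrt m\,\rceil$, and let $J_{i_0}$ be the middle third of $J$. For $i\ge i_0$, obtain $J_{i+1}$ by extending $J_i$ by $e^{-b_i}$ at each end. By (11), $\sum_{i\ge i_0}e^{-b_i}\le|J|/3$ for large $m$, so all these intervals lie in $J$. Put $\Gamma_i=c_{t_i}(J_i)$. By (11), the lengths of these arcs tend to infinity with $m$, uniformly in $i\ge i_0$.

We claim that
$$\phi_{t_i}^{t_{i+1}}\big(N_{\delta_i}(\Gamma_i)\big)\subset N_{\delta_{i+1}/2}(\Gamma_{i+1}).\tag{13}$$
The arc $c_{t_i}(J_{i+1})$ extends $\Gamma_i$ by at least unit length at each end. For a short step, Lemma B.1 therefore applies at every point of $\Gamma_i$, and
$$10\delta_i/\mu_i=\tfrac12e^{-y_i}\delta_i\le\tfrac12\delta_{i+1}.$$
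For a long step, (2) suffices, since $e^{M\Delta_i}\delta_i=e^{-y_i}\delta_i/20$. This proves (13).

Put $A_i=|N_{\delta_i}(\Gamma_i)|$. The flow preserves area, so
$$A_{i-1}\le|N_{\delta_i/2}(\Gamma_i)|\le A_i\qquad(i>i_0).\tag{14}$$

**Step 5: exponential growth of area.** By (H2) we can fix an integer $k\ge1$ with
$$20^k\ge81R(kG')^2/\delta .$$
Put $R_0=R(kG')$. Let $s_1<s_2<\cdots$ be the times $t_i$ with Pliss indices. For $l=1$ and $l=k$ we have $\sum_{j>k}(s_j-s_{j-l})\le lmG$. So in each case $s_j-s_{j-l}>lG'$ for at most $\beta m/4$ values of $j$. For large $m$ there remain at least $\beta m/4$ Pliss times $s_j=t_i$ with
$$j>k,\qquad i>i_0,\qquad s_j-s_{j-1}\le G',\qquad s_j-s_{j-k}\le kG' .$$
We check that Lemma B.2 applies to $\Gamma_i$ at each of these times.

For (i), let $\Psi=\phi_{s_j}^{s_{j-1}}$, and let $\theta,\theta'$ be unit tangents at points $z,z'\in\Gamma_i$ with $|z-z'|\le3\delta$. By (12) and (2),
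$$|D\Psi(z)\theta|\le\tfrac1{20},\qquad|D\Psi(z)\theta'|\le\tfrac1{20}+3\delta Q^2\le1 .$$
Since $\det D\Psi=1$, it follows that $|\theta\wedge\theta'|\le1/20$. So the angle between the tangent lines is less than $1/4$.

For (ii), note that for large $m$ every point of $\Gamma_i$ lies on a subarc of length $20^k$. By (12), that subarc had length at most $1$ at time $s_{j-k}$. By (H2), its diameter at time $s_j$ is at most $R_0$.

Lemma B.2 and (14) now give $A_i\ge(1+\zeta)A_{i-1}$ at these indices, where $\zeta=\delta^2/(400R_0^2)$. At the first of them $A_i\ge\pi\delta^2$. The sequence $A_i$ never decreases, so
$$A_N\ge\pi\delta^2(1+\zeta)^{\beta m/4-1}.$$

On the other hand, $c_{t_0}(J^*)$ has length at most $r/2\le1$ by (6). So $\Gamma_N$ has diameter at most $R(mG)$, and
$$A_N\le\pi\big(R(mG)+1\big)^2=e^{o(m)}.$$
The two bounds are incompatible for large $m$. Hence $\nu=0$. ∎
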